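\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem*{theo*}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remarque}[theo]{Remark}
\newtheorem{question}[theo]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rk}{\mathrm{rk}}

\title{Khovanov codes beyond the square root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a change of variable in the Khovanov chain complex, over a small extension of $\F_2$, we obtain unlink codes on $n$ qubits with parameters $\llbracket n;n^{1-o(1)};n^{1-o(1)}\rrbracket$ and checks of weight $O(\ln^2n)$. With checks of weight $O(\ln n)$, connected sums with $(2,m)$--torus links reach minimum distance $\sqrt n\,\exp\big(\Omega(\sqrt{\ln n})\big)$. The Khovanov codes known so far have minimum distance at most $\sqrt n$. The main tool is an elementary rank bound for the minimum distance of a tensor product of arbitrarily many chain complexes.
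\end{abstract}

\section*{Introduction}

A chain complex with a basis defines a quantum CSS code in each degree. We denote its length, dimension and minimum distance by $\llbracket n;k;d\rrbracket$, and the largest weight of a row or column of its check matrices by $w$. In \cite{Aud}, B.~Audoux applied this construction to the Khovanov complex \cite{Kho} of a link diagram. The generators of that complex are resolutions of the diagram whose circles carry labels in $\F_2[X]/(X^2)$. The usual labels $1$ and $X$ give poor codes, so he replaced them by $1$ and $1+X$. He obtained three families with $w=O(\ln n)$: unknot codes, with $k=1$ and $d\approx n^{0.315}$; unlink codes, with $k=d\approx n^{0.387}$; and torus link codes, with $k=1$ and $\sqrt n/1.62<d\le\sqrt n$. He observed that the construction seemed to meet the same square root barrier as the other LDPC quantum codes of the time.

For general LDPC codes the barrier has since been broken \cite{HHO}, and asymptotically good families exist \cite{PK,LZ}. For Khovanov codes it has remained. The torus link codes reappear in \cite{LLZ} as hemicubic codes, with the same bound $\sqrt n/1.62$. The iterated Hopf link codes and the $\mathfrak{sl}_3$ unknot codes of Akhmechet et al.\ \cite{AHK}, the latter over $\F_3$ and in other bases, stay below $\sqrt n$. Audoux and Couvreur \cite{AC} placed the unknot and unlink codes in a general theory of tensor products. They reached $d\geq n^{1/2-\e}$ with other factors, and showed that their criterion cannot go past $\sqrt n$.

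We show that the barrier disappears if the change of variable is pushed further. Our generators are still resolutions with one label on each circle. The labels now lie in $\F[X]/(X^2)$, for a finite extension $\F$ of $\F_2$, and they are no longer restricted to two fixed values. We call the resulting codes \emph{Khovanov codes} (Def.~\ref{def:labelled}). They become codes on qubits once $\F$ is expanded over $\F_2$.

\begin{theo*}
Let $\e>0$. There are infinite families of Khovanov codes whose parameters, counted on qubits, satisfy respectively:
\begin{itemize}
\item[\textup{(A)}] $k,d\geq n^{1-O(1/\ln\ln n)}$ and $w=O(\ln^2n)$;
\item[\textup{(B)}] $k\geq\exp\big(\Omega(\sqrt{\ln n})\big)$, $d\geq\sqrt n\,\exp\big(\Omega(\sqrt{\ln n})\big)$ and $w=O(\ln n)$;
\item[\textup{(C)}] $k\geq n^{1-\e}$, $d\geq n^{1/2-\e}$ and $w=O_\e(\ln n)$.
\end{itemize}
In these three families, $|\F|=O(\ln n)$. If the size of $\F$ is not restricted, and the parameters are counted over $\F$, there is also a family with
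\begin{itemize}
\item[\textup{(D)}] $k,d\geq n^{1-\e}$ and $w=O_\e(\ln n)$.
\end{itemize}
\end{theo*}

Family (A) has the optimal exponent for both dimension and distance. Families (B) and (C) improve both parameters of the torus link and unlink codes of \cite{Aud}, respectively, with the same order of sparseness.

We do not obtain the distance of (A) together with $w=O(\ln n)$ on qubits, and our codes do not match the good codes of \cite{PK,LZ}. Nor do we decide whether the two labels $1$ and $1+X$ alone can give $d>\sqrt n$. For these labels we only answer a question of \cite[\S5.5]{Aud}, which replaces the constant $1.62$ by $1+o(1)$.

The diagrams we use are very simple, and the work lies in bounding the distance of a tensor product with many factors. Each factor is, up to trivial coordinates, a quantum Reed--Solomon code \cite{AB} whose logical space is an algebra $\F[t]/(f)$. A non trivial cycle of the product defines a Hankel form whose rank is at most its weight. If the irreducible factors of different polynomials $f$ have coprime degrees, the tensor product of these algebras has only large quotients, and the rank has to be large.

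Bounding a weight by a Hankel rank is classical: it goes back to Sylvester's catalecticants and to Peterson's decoder. Encoding at a place of high degree is known in secret sharing \cite{CCHC}. The closest results on tensor products are those of Bravyi and Hastings \cite{BH}, for two random codes, and of Golowich and Guruswami \cite{GG}. The latter obtain linear distance for two Reed--Solomon codes, and for a fixed number of random codes over very large fields. They also obtain subsystem codes with $d\geq n^{1-\e}$, by alternating products with a locally testable code and weight reductions. Product expansion of Reed--Solomon codes of coprime \emph{lengths}, proposed by Bafna and Vyas, has recently been used for a fixed number of factors, see \cite{BLN,CHLT}. Our bound uses no expansion property, and it loses only a constant for each factor. This is what allows the number of factors to grow.

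The first part of the paper proves the rank bound. The second recalls the Khovanov complex and defines the change of variable. The third part deals with unlink codes and proves (A), (D) and (C). The fourth deals with torus links and proves (B). Two arithmetical facts are left to an appendix.

\section{Chain complex codes}

Throughout, $\F$ is a field of characteristic 2, and $\PP_m$ is the space of polynomials of degree less than $m$ in $\F[t]$. Chain complexes are finite dimensional, and their differentials increase the degree.

\subsection{Parameters}

Let $C$ be a chain complex with a basis in each degree. A \emph{cycle} is an element of $\ker\p$, and it is \emph{trivial} if it is a boundary. A \emph{cocycle} of degree $r$ is a linear form on $C^r$ which vanishes on boundaries, and it is \emph{trivial} if it vanishes on all cycles. The classes of cycles and of cocycles form two dual spaces, the homology $H^r(C)$ and the cohomology $H_r(C)$. A vector is a cycle iff it is killed by all trivial cocycles, and it is a boundary iff it is killed by all cocycles.

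The weight $|\cdot|$ of a vector, or of a linear form, is its number of non-zero coordinates in the basis, or in the dual basis. The CSS code of $C$ in degree $r$ has check matrices $\mathbf H_X=\mathrm{Mat}(\p_{|C^r})$ and $\mathbf H_Z=\mathrm{Mat}(\p_{|C^{r-1}})^t$. Its length is $n=\dim C^r$, its dimension is $k=\dim H^r(C)$, and its minimum distance $d$ is the least weight of a non trivial cycle or cocycle of degree $r$ (\cite[\S1.2.4]{Aud}).

The following standard lemma brings us back to qubits.

\begin{lemme}\label{lem:qubits}
A code over $\F_{2^s}$ with parameters $\llbracket n;k;d\rrbracket$ gives a code over $\F_2$ of length $sn$, dimension $sk$ and minimum distance at least $d$. Each entry of the check matrices becomes an $s\times s$ block. The entries $0$ and $1$ become the zero and the identity blocks.
\end{lemme}
\begin{proof}
Fix a basis $(\lambda_i)$ of $\F_{2^s}$ over $\F_2$. View $C$ as a complex over $\F_2$, with basis the vectors $\lambda_ie$, where $e$ runs over the basis of $C$. Cycles and boundaries are unchanged, and weights do not decrease. Every $\F_2$--linear form is $\mathrm{Tr}\circ\omega$ for a unique $\F_{2^s}$--linear form $\omega$, and the two forms vanish on the same $\F_{2^s}$--subspaces. So one is a non trivial cocycle iff the other is. Finally, if $\omega(e)\neq0$, then $\mathrm{Tr}\big(\omega(\lambda_ie)\big)\neq0$ for some $i$.
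\end{proof}

\subsection{Tensor products}\label{sec:tensor}

A tensor product of complexes is given the product basis. Its row and column weights are then bounded by the sum of the largest such weights of the factors. By the K\"unneth formula, its homology and cohomology are the tensor products of those of the factors.

If $\omega'$ is a cocycle of $C'$, extended by zero to the other degrees, then $\Id\otimes\omega'\colon C\otimes C'\to C$ commutes with the differentials and induces $\Id\otimes[\omega']$ in homology. Dually, a cycle $x'$ of $C'$ turns a cocycle $\omega$ of $C\otimes C'$ into a cocycle $\omega(\,\cdot\otimes x')$ of $C$, whose class is the contraction of $[\omega]$ with $[x']$.

\subsection{A rank bound for the minimum distance}

\begin{defi}\label{def:type}
Let $f\in\F[t]$ have degree $N\geq1$, and let $C$ be a complex with a basis, whose homology is concentrated in one degree $r$. We say that $C$ is \emph{of type $f$} if one can attach scalars $z_e,\alpha_e,\beta_e\in\F$ to the basis vectors $e$ of $C^r$ so that:
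\begin{itemize}
\item[-] for every $a\in\PP_{2N}$, the vector $\xi_a:=\sum_e\alpha_ea(z_e)\,e$ is a cycle and the form $\omega_a:=\sum_e\beta_ea(z_e)\,e^*$ is a cocycle;
\item[-] the maps $a\mapsto[\xi_a]$ and $a\mapsto[\omega_a]$ are onto $H^r(C)$ and $H_r(C)$, and both have kernel $f\PP_N$.
\end{itemize}
\end{defi}

For non constant polynomials $f_1,\dots,f_\ell$, we set
\[
A:=\F[t_1,\dots,t_\ell]\big/\big(f_1(t_1),\dots,f_\ell(t_\ell)\big).
\]
We denote by $\delta(f_1,\dots,f_\ell)$ the least degree over $\F$ of a field which is a quotient of $A$.

\begin{theo}\label{theo:rank}
If $C_i$ is of type $f_i$ for $i=1,\dots,\ell$, then every non trivial cycle or cocycle of $C:=C_1\otimes\dots\otimes C_\ell$ has weight at least $\delta(f_1,\dots,f_\ell)$.
\end{theo}
\begin{proof}
Let $N_i=\deg f_i$, let $r_i$ be the degree of the homology of $C_i$, and let $r=\sum r_i$. Let $W$ be the space of polynomials of degree less than $2N_i$ in each variable $t_i$. The tensor product of the maps $a\mapsto\omega_a$ sends every $a\in W$ to a cocycle
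\[
\omega_a=\sum_e\beta_e\,a(z_e)\,e^*
\]
of $C$. Here $e=e_1\otimes\dots\otimes e_\ell$ runs over the basis of $C_1^{r_1}\otimes\dots\otimes C_\ell^{r_\ell}$, with $\beta_e=\prod\beta_{e_i}$ and $z_e=(z_{e_1},\dots,z_{e_\ell})$. By the K\"unneth formula, the map $a\mapsto[\omega_a]$ is the reduction $W\to A$ followed by an isomorphism $A\cong H_r(C)$.

Let $x$ be a non trivial cycle of degree $r$, with coordinates $x_e$. Then $a\mapsto\omega_a(x)$ defines a non-zero linear form $\lambda$ on $A$. We estimate in two ways the rank of the bilinear form $B(a,a'):=\lambda(aa')$ on $A$.

Represent the elements of $A$ by polynomials of degree less than $N_i$ in each $t_i$. The product of two such polynomials lies in $W$, so
\[
B(a,a')=\sum_ex_e\beta_e\,a(z_e)\,a'(z_e).
\]
This is a sum of at most $|x|$ forms of rank one, hence $\rk(B)\leq|x|$.

On the other hand, the kernel of $B$ is $I=\{a\in A\mid\lambda(aA)=0\}$. It is an ideal, and it is proper since $\lambda\neq0$. It is thus contained in a maximal ideal, and $\rk(B)=\dim A/I\geq\delta(f_1,\dots,f_\ell)$.

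For a non trivial cocycle, the same proof applies with $\xi_a$ in place of $\omega_a$.
\end{proof}

\begin{remarque}
A bound of this kind cannot depend only on the parameters of the factors. If $C'$ is the dual of $C$, with its grading reversed, then the identity map of $C$ is a non trivial cycle of $C\otimes C'$, and its weight is only $\dim C$.
\end{remarque}

\section{Khovanov homology}

\subsection{Khovanov chain complex}

We use the reduced complex, with the conventions of \cite[\S2]{Aud} and with scalars extended to $\F$. Let $V:=\F[X]/(X^2)$, and let $D$ be a link diagram with a marked point. A resolution of $D$ is a choice of the $0$-- or the $1$--smoothing at each crossing. It is a union of circles, one of which is pointed. We attach to it the tensor product of one copy of $V$ for each unpointed circle. The space $C^r(D)$ is the direct sum of these products over all resolutions with exactly $r$ crossings $1$--resolved.

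The differential is a sum over all ways of turning one $0$--smoothing into a $1$--smoothing. A merge of two unpointed circles acts by the product of $V$. A split of an unpointed circle acts by the coproduct $\Delta$, which satisfies
\begin{equation}\label{eq:Delta}
\Delta(vv')=(X\otimes1+1\otimes X)(v\otimes v').
\end{equation}
A merge with the pointed circle and a split from it act respectively by
\[
\sigma\colon V\to\F,\quad\sigma(1)=1,\ \sigma(X)=0,\qquad\textrm{and}\qquad\iota\colon\F\to V,\quad\iota(1)=X.
\]
A connected sum at the marked points gives $C(D\#D')=C(D)\otimes C(D')$. Adding a \emph{free} circle, that is an unpointed circle with no crossing, tensors the complex by $V$.

\subsection{Change of variable}

Up to isomorphism, a complex over a field is determined by its dimensions and ranks. So the bases have to be restricted if the codes are to remember the diagram. We keep the shape of the usual generators.

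\begin{defi}\label{def:labelled}
A \emph{labelled resolution} of $D$ is a resolution with a non-zero element of $V$ on each unpointed circle. It is identified with the tensor product of its labels in $C(D)$. A \emph{Khovanov code} is the code of $C(D)$, in some degree, for a basis of $C(D)$ made of labelled resolutions.
\end{defi}

Taking all labellings by $1$ and $X$ gives the \emph{standard basis}. Taking all labellings by $1$ and $1+X$ gives \emph{Audoux's basis}. Under connected sum, the product of two bases of labelled resolutions is again such a basis.

\begin{remarque}\label{rem:field}
The size of the field matters. Suppose that $D$ is the union of a diagram $D'$ and of $h$ free circles, that $\F=\F_q$, and that $k>0$. Let $\omega'$ be a non trivial cocycle of $C(D')$ in the chosen degree, and let $\varphi_1,\dots,\varphi_h$ be independent uniform non-zero forms on $V$. The cocycle $\omega'\otimes\varphi_1\otimes\dots\otimes\varphi_h$ is non trivial. Each $\varphi_i$ kills a given label with probability $1/(q+1)$, so
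\[
d\leq n\Big(\frac q{q+1}\Big)^h.
\]
In family (A), $h\sim\log_2n$. No basis of labelled resolutions over a bounded field could therefore give $d=n^{1-o(1)}$ for these diagrams.
\end{remarque}

\section{Unlink codes}

For $\ell,b\geq1$, let $D_{\ell,b}$ be the unlink diagram made of $b\ell$ free circles and of a pointed circle with $\ell$ positive and $\ell$ negative curls. Its pointed component is the diagram of the $\ell^\textrm{th}$ unknot code of \cite{Aud}. It is a connected sum of $\ell$ copies of $D_{1,b}$, so $C(D_{\ell,b})=C(D_{1,b})^{\otimes\ell}$.

We set $N:=2^b$, $U:=V^{\otimes b}$ and, for $z\in\F$,
\[
u_z:=(1+zX)\otimes(1+z^2X)\otimes(1+z^4X)\otimes\dots\otimes(1+z^{N/2}X)\in U.
\]
The coordinates of $u_z$ in the standard basis are $1,z,\dots,z^{N-1}$. So any $N$ distinct values of $z$ give a basis of $U$. Moreover, the linear forms on $U$ correspond to the polynomials $p\in\PP_N$, the form $\hat p$ being the one whose standard coordinates are the coefficients of $p$. It satisfies $\hat p(u_z)=p(z)$.

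\subsection{Case $\ell=1$}\label{sec:one}

The complex $C(D_{1,b})$ is $(V\xrightarrow{\sigma}\F)\otimes(\F\xrightarrow{\iota}V)\otimes U$, that is
\[
V\otimes U\longrightarrow(V\otimes V\otimes U)\oplus U\longrightarrow V\otimes U
\]
in degrees $0$, $1$ and $2$, with
\begin{align*}
\p(v\otimes u)&=\big(v\otimes X\otimes u,\ \sigma(v)u\big),\\
\p(v\otimes v'\otimes u,\ u')&=\sigma(v)\,v'\otimes u+X\otimes u'.
\end{align*}
Its homology is concentrated in degree 1, where it is represented by the $N$--dimensional space $X\otimes1\otimes U$.

Choose a set $P=P'\sqcup P''\subset\F$ with $|P'|=3N$ and $|P''|=N$, and set $g:=\prod_{z\in P''}(t-z)$. Let $f$ be a polynomial of degree $N$ with no root in $P$. In particular, $f$ and $g$ are coprime. We define labelled resolutions of degree 1 by
\[
e_z:=\begin{cases}
\big(f(z)+X\big)\otimes\big(g(z)+X\big)\otimes u_z\ \in V\otimes V\otimes U&\textrm{for }z\in P',\\
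f(z)\,u_z\ \in U&\textrm{for }z\in P''.
\end{cases}
\]
In the second line, the scalar $f(z)$ is absorbed in one of the labels. Let $\mathcal B_f$ consist of these vectors, of the vectors $X\otimes X\otimes u$ for $u$ in the standard basis of $U$, and of the standard bases in degrees 0 and 2.

\begin{prop}\label{prop:block}
The set $\mathcal B_f$ is a basis of $C(D_{1,b})$ made of labelled resolutions. With this basis, $C(D_{1,b})$ is of type $f$.
\end{prop}
\begin{proof}
\emph{Cocycles.} Every $h\in\PP_{3N}$ can be written uniquely as
\[
h=fg\,p_1+f\,p_2+g\,p_3\qquad\textrm{with }p_1,p_2,p_3\in\PP_N.
\]
Indeed, if the right-hand side vanishes, then $f$ divides $p_3$ and $g$ divides $p_2$, so $p_3=p_2=p_1=0$; and the dimensions agree. We define a linear form $\theta_h$ in degree 1 by
\begin{align*}
\theta_h(1\otimes1\otimes u)&=\hat p_1(u),&\theta_h(1\otimes X\otimes u)&=\hat p_2(u),\\
\theta_h(X\otimes1\otimes u)&=\hat p_3(u),&\theta_h(X\otimes X\otimes u)&=0,
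\end{align*}
and by $\theta_h=\hat p_2$ on the summand $U$. It kills $\p(1\otimes u)=(1\otimes X\otimes u,u)$ and $\p(X\otimes u)=(X\otimes X\otimes u,0)$, so it is a cocycle. As $\p$ is injective in degree 0, the cocycles of degree 1 form a space of dimension $5N-2N=3N$. They are thus exactly the forms $\theta_h$.

The cocycle $\theta_h$ is trivial iff it vanishes on $X\otimes1\otimes U$. This means that $p_3=0$, or equivalently that $f$ divides $h$. Moreover,
\begin{equation}\label{eq:eval}
\theta_h(e_z)=h(z)\qquad\textrm{for all }z\in P.
\end{equation}
For $z\in P'$, this follows by expanding $e_z$. For $z\in P''$, both sides equal $f(z)p_2(z)$, because $g(z)=0$.

\emph{Basis.} The vectors $e_z$ with $z\in P''$ form a basis of $U$, since $f(z)\neq0$. Suppose that $\sum_{z\in P'}c_ze_z$ lies in $X\otimes X\otimes U$. By \eqref{eq:eval}, $\sum_{z\in P'}c_zh(z)=0$ for all $h\in\PP_{3N}$, and by interpolation all the $c_z$ vanish. So the $4N$ vectors chosen in $V\otimes V\otimes U$ are independent, and $\mathcal B_f$ is a basis.

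\emph{Type.} For $a\in\PP_{2N}$, we set $\omega_a:=\theta_a=\sum_{z\in P}a(z)e_z^*$. We have seen that it is a cocycle, and that it is trivial iff $a\in f\PP_N$.

Now let $G:=\prod_{z\in P}(t-z)$. Looking at the coefficient of $t^{4N-1}$ in Lagrange's interpolation formula gives
\begin{equation}\label{eq:Lagrange}
\sum_{z\in P}\frac{h(z)}{G'(z)}=0\qquad\textrm{whenever }\deg h\leq4N-2.
\end{equation}
For $a\in\PP_{2N}$, we set
\[
\xi_a:=\sum_{z\in P}\frac{a(z)}{f(z)G'(z)}\,e_z.
\]
The trivial cocycles are the $\theta_{fp}$ with $p\in\PP_{2N}$. They all kill $\xi_a$, by \eqref{eq:eval} and \eqref{eq:Lagrange}, so $\xi_a$ is a cycle.

By \eqref{eq:Lagrange} and a dimension count, the vectors of $\F^P$ which are orthogonal to the evaluations of $\PP_{3N}$ are the vectors $\big(p(z)/G'(z)\big)_{z\in P}$ with $p\in\PP_N$. Hence $\xi_a$ is a boundary iff $a-fp$ vanishes on $P$ for some $p\in\PP_N$. As $\deg(a-fp)<|P|$, this means that $a\in f\PP_N$.

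The maps $a\mapsto[\xi_a]$ and $a\mapsto[\omega_a]$ thus have kernel $f\PP_N$. They have rank $N$, so they are onto. This is Def.~\ref{def:type}, with $\alpha_e=\beta_e=0$ for the vectors $e=X\otimes X\otimes u$.
\end{proof}

Given $f_1,\dots,f_\ell$ of degree $N$ with no root in $P$, we call \emph{unlink code of $(f_1,\dots,f_\ell)$} the code of $C(D_{\ell,b})$ in degree $\ell$, for the basis $\mathcal B_{f_1}\otimes\dots\otimes\mathcal B_{f_\ell}$. It is a Khovanov code. In the next three subsections, its parameters are counted over $\F$.

\subsection{Length and dimension}

\begin{prop}\label{prop:length}
We have $k=N^\ell$ and $n=L_\ell N^\ell$, where $L_\ell:=\sum_{j=0}^\ell\binom\ell j^24^j\leq9^\ell$. The whole complex has dimension $(9N)^\ell$, and its homology is concentrated in degree $\ell$.
\end{prop}
\begin{proof}
The dimensions of the spaces $C^j(D_{\ell,b})$ are the coefficients of the polynomial $N^\ell(2+t)^\ell(1+2t)^\ell$. The homology is given by the K\"unneth formula.
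\end{proof}

\subsection{Minimum distance}

\begin{prop}\label{prop:distance}
We have $d\geq\delta(f_1,\dots,f_\ell)$. In particular, if $\F$ is finite, then
\[
d\geq\min\,\mathrm{lcm}(\deg\phi_1,\dots,\deg\phi_\ell),
\]
where the minimum is over all choices of an irreducible factor $\phi_i$ of each $f_i$.
\end{prop}
\begin{proof}
The first claim follows from Theorem~\ref{theo:rank} and Prop.~\ref{prop:block}. A field which is a quotient of $A$ contains a root of each $f_i$. For each $i$, its degree is therefore a multiple of the degree of an irreducible factor of $f_i$.
\end{proof}

For instance, take $N=32$, $\F=\F_{128}$ and $\ell=3$, with irreducible factors of degrees $(13,19)$, $(15,17)$ and $(32)$. Then $n=8\,028\,160$, $k=32\,768$ and $d\geq13\cdot15\cdot32=6\,240>2\sqrt n$.

\subsection{Sparseness}

\begin{prop}\label{prop:sparse}
In every degree, the rows and columns of the differential of $C(D_{\ell,b})$ have weight at most $5N\ell$.
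\end{prop}
\begin{proof}
There are $\ell$ factors, and their chain spaces have dimension at most $5N$.
\end{proof}

\subsection{Extraction of subfamilies}\label{sec:extraction}

By Prop.~\ref{prop:primes}, there is a constant $c>0$ with the following property. For $b$ large and $1\leq\ell\leq cN/\ln N$, one can write
\[
N=p_{i,1}+p_{i,2}+p_{i,3}+p_{i,4}\qquad(1\leq i\leq\ell)
\]
with primes $p_{i,j}\geq cN$, in such a way that no prime occurs for two values of $i$.

We take $P=\F=\F_{4N}$, and for $f_i$ a product of four irreducible polynomials of degrees $p_{i,1},\dots,p_{i,4}$. It has no root in $\F$. By Prop.~\ref{prop:length}, \ref{prop:distance} and \ref{prop:sparse}, the unlink code satisfies
\begin{equation}\label{eq:param}
n=L_\ell N^\ell,\qquad k=N^\ell,\qquad d\geq(cN)^\ell,\qquad w\leq5N\ell
\end{equation}
over $\F_{4N}$.

\begin{proof}[Proof of \textup{(A)}]
Take $\ell:=\lfloor cN/\ln N\rfloor$, and apply Lemma~\ref{lem:qubits} with $s=b+2$. The length becomes $n=(b+2)L_\ell N^\ell$, so $\ln n\sim cN$ and $\ell\sim\ln n/\ln\ln n$. On qubits, we get
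\[
\frac kn\geq9^{-\ell}\qquad\textrm{and}\qquad\frac dn\geq\frac{(c/9)^\ell}{b+2}.
\]
Both bounds are $\exp(-O(\ell))=n^{-O(1/\ln\ln n)}$. Finally, $w\leq5N\ell(b+2)=O(N^2)=O(\ln^2n)$.
\end{proof}

\begin{remarque}
For fixed $\ell$, \eqref{eq:param} gives tensor product codes with linear dimension, linear distance and $w=O(n^{1/\ell})$, over a field with $O(n^{1/\ell})$ elements. For $\ell>2$, such parameters are obtained in \cite{GG} from random codes over sufficiently large fields.
\end{remarque}

Over a finite field, the bound of Prop.~\ref{prop:distance} is large only if many different degrees occur. So $N$ has to grow with $\ell$, and this is the source of the second logarithm in (A). Over a function field, $N$ can stay fixed.

\begin{proof}[Proof of \textup{(D)}]
Fix $N$ such that $N\geq(9N)^{1-\e}$. Take $P=\F_{4N}$ and $\F=\F_{4N}(\tau_1,\dots,\tau_\ell)$, where the $\tau_i$ are indeterminates, and set $f_i=t^N+\tau_i$. Then $A=\F_{4N}(t_1,\dots,t_\ell)$ is a field of degree $N^\ell$ over $\F$. So $k,d\geq N^\ell\geq n^{1-\e}$, and $w\leq5N\ell=O_\e(\ln n)$.

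It remains to pass to a finite field. A set $E$ of coordinates supports a non trivial cycle iff
\[
|E|-\rk(\mathbf H_X|_E)>\rk(\mathbf H_Z)-\rk(\mathbf H_Z|_{E^c}),
\]
where the matrices are restricted to the indicated columns. A symmetric criterion holds for cocycles. So $d$ depends only on the ranks of submatrices of $\mathbf H_X$ and $\mathbf H_Z$. Since $\overline\F_2$ is infinite, we can give the $\tau_i$ values in $\overline\F_2\setminus P$ at which all non-zero minors of these matrices are defined and non-zero. These values lie in a finite extension of $\F_{4N}$. The specialized $f_i$ have no root in $P$, and their unlink code has the same length, dimension and minimum distance.
\end{proof}

\begin{question}
Are there Khovanov codes with $d\geq n^{1-\e}$ and $w=O(\ln n)$ on qubits?
\end{question}

\subsection{A variant over a fixed field}

Giving each curl its own free circles yields a higher dimensional hypergraph product \cite{TZ,ZP} of classical Reed--Solomon codes. The usual argument for such products then proves (C).

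\begin{proof}[Proof of \textup{(C)}]
Let $\F=\F_{2N}$. We write $C(D_{\ell,2b})=C_+^{\otimes\ell}\otimes C_-^{\otimes\ell}$, where
\[
C_+:=\big(V\otimes U\xrightarrow{\sigma\otimes\Id}U\big)\qquad\textrm{and}\qquad C_-:=\big(U\xrightarrow{\iota\otimes\Id}V\otimes U\big).
\]
We give $U$ its standard basis, and $V\otimes U$ the basis of the $2N$ labelled resolutions $(1+z^NX)\otimes u_z$, for $z\in\F$. In degree $\ell$, the code has $n=L_\ell N^{2\ell}$, $k=N^{2\ell}$ and $w\leq4N\ell$.

A non-zero cycle of degree 0 in $C_+$ is a linear relation between the $u_z$, so its weight exceeds $N$. A non-zero cocycle of degree 1 in $C_-$ is a form $\sigma\otimes\hat p$. Its coordinates are the values $p(z)$, so its weight also exceeds $N$. Minimum distances of classical codes multiply under tensor product. Hence the non-zero cycles of degree 0 in $C_+^{\otimes\ell}$, and the non-zero cocycles of degree $\ell$ in $C_-^{\otimes\ell}$, have weight at least $N^\ell$.

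Let $x$ be a non trivial cycle of $C(D_{\ell,2b})$. By \S\ref{sec:tensor}, there is a cocycle $\omega'$ of $C_-^{\otimes\ell}$ such that $(\Id\otimes\omega')(x)$ is a non-zero cycle of degree 0 in $C_+^{\otimes\ell}$. Its weight is at most $|x|$, so $|x|\geq N^\ell$. The dual argument applies to cocycles, so $d\geq N^\ell$.

We conclude by fixing $N$ large in terms of $\e$, letting $\ell$ tend to infinity, and applying Lemma~\ref{lem:qubits}.
\end{proof}

\section{$(2,m)$--torus link codes}

Let $T_m$ be the pointed diagram of the $(2,m)$--torus link used in \cite[\S5]{Aud}, and give $C(T_m)$ Audoux's basis. We number the crossings from 1 to $m$, starting from the marked point, and we identify a resolution with its set $S$ of $1$--resolved crossings. If $|S|=j\geq1$, the resolution is a ring of $j$ circles. The unpointed ones lie between consecutive elements of $S$. Hence
\[
\nu_j:=\dim C^j(T_m)=2^{j-1}\binom mj.
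\]
Each row or column of the differential has at most $2m$ non-zero entries, all equal to 1. For $2\leq r\leq m$, the homology of $C(T_m)$ in degree $r$ has dimension 1 (\cite[\S5.1]{Aud}).

We consider the code of $C(D_{\ell,b}\#T_m)=C(D_{\ell,b})\otimes C(T_m)$ in degree $\ell+r$, for $2\leq r\leq m$. The field is $\F_{4N}$, and the first factor carries the basis which gave \eqref{eq:param}.

\subsection{Dimension and minimum distance}

The next proof uses the cycles of \cite[\S5.3]{Aud} and the averaging argument of \cite{AC}.

\begin{prop}\label{prop:torus}
Over $\F_{4N}$, we have $k=N^\ell$ and $d\geq(cN)^\ell\min\big\{\binom mr,2^{r-1}\big\}$.
\end{prop}
\begin{proof}
The homology in degree $\ell+r$ is $H^\ell\big(C(D_{\ell,b})\big)\otimes H^r\big(C(T_m)\big)$, which gives $k$.

Let $\gamma:=1+X$, so that $\gamma^2=1$ and $\gamma X=X$. For $\eta\in\F_2^m$, we set
\[
x_\eta:=\sum_{S=\{i_1<\dots<i_r\}}\gamma^{\eta_{i_1}+\eta_{i_2}}\otimes\dots\otimes\gamma^{\eta_{i_{r-1}}+\eta_{i_r}}\ \in C^r(T_m),
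\]
where the term indexed by $S$ lies over the resolution $S$. We check that it is a cycle. Fix $S'=\{i_0<\dots<i_r\}$, and let $\Gamma\in V^{\otimes r}$ be the labelling of $S'$ given by the same rule. Let $X_j$ denote multiplication by $X$ in the $j^\textrm{th}$ factor, with $X_0=X_{r+1}=0$. By \eqref{eq:Delta} and the definition of $\iota$, the term indexed by $S'\setminus\{i_j\}$ contributes $(X_j+X_{j+1})\Gamma$ to $\p x_\eta$ over $S'$. The sum of these contributions, for $0\leq j\leq r$, is zero.

For $|S|=r$, let $y_S$ be the form equal to $\sigma^{\otimes(r-1)}$ over $S$ and to zero elsewhere. Since $r\geq2$, all the maps arriving at $S$ are splits. As $(\sigma\otimes\sigma)\circ\Delta=0$ and $\sigma\circ\iota=0$, the form $y_S$ is a cocycle. We have $y_S(x_\eta)=1$, so each $x_\eta$ generates the homology in degree $r$, and each $y_S$ generates the cohomology.

Let $x$ be a non trivial cycle of degree $\ell+r$ in the product. For every $S$, $(\Id\otimes y_S)(x)$ is a non trivial cycle of $C(D_{\ell,b})$. So $x$ has at least $(cN)^\ell$ non-zero coordinates over $S$, and $|x|\geq(cN)^\ell\binom mr$.

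Let $\omega$ be a non trivial cocycle. For every $\eta$, $\omega(\,\cdot\otimes x_\eta)$ is a non trivial cocycle of $C(D_{\ell,b})$. So the support of $\omega$ contains at least $(cN)^\ell$ basis vectors $e\otimes e'$ such that $e'$ is a term of $x_\eta$. If $\eta$ is uniformly random, the labels of $x_\eta$ over a given $S$ are uniform in $\{1,\gamma\}^{r-1}$. A given $e'$ is thus a term of $x_\eta$ with probability $2^{1-r}$. Averaging gives $2^{1-r}|\omega|\geq(cN)^\ell$.
\end{proof}

\subsection{Extraction of a subfamily}

\begin{proof}[Proof of \textup{(B)}]
Take $\ell:=\lfloor cN/\ln N\rfloor$ and $m:=N^2$, with $N$ large. Set $\rho_j:=2^{j-1}/\binom mj$. By Stirling's formula, $\rho_{m/2}<1<\rho_{\lfloor0.9m\rfloor}$. Let $r$ be the least integer greater than $m/2$ such that $\rho_r\geq1$. Then $r\leq0.9m$, and $\rho_r\leq\rho_r/\rho_{r-1}=2r/(m-r+1)\leq18$. Hence
\[
d\geq(cN)^\ell\binom mr\qquad\textrm{and}\qquad\nu_r=\rho_r\binom mr^2\leq18\binom mr^2.
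\]

We now bound the length. The ratio $\nu_{j+1}/\nu_j=2(m-j)/(j+1)$ lies between $1/10$ and $10$ when $0.4m\leq j\leq0.94m$. Since $\ell=o(m)$, it follows that $\nu_{r+i}\leq10^\ell\nu_r$ for $|i|\leq\ell$. After Lemma~\ref{lem:qubits}, the number of qubits is
\[
n=(b+2)\sum_{|i|\leq\ell}\nu_{r+i}\dim C^{\ell-i}(D_{\ell,b})\leq(b+2)(90N)^\ell\nu_r.
\]
Therefore
\[
\frac{d^2}n\geq\frac1{18(b+2)}\Big(\frac{c^2N}{90}\Big)^\ell=\exp\big((c+o(1))N\big),
\]
and also $k\geq N^\ell=\exp\big((c+o(1))N\big)$. As $2^{m/2}\leq\nu_r\leq3^m$ and $\nu_r\leq n$, we have $\ln n=\Theta(N^2)$. This gives the bounds on $k$ and $d$.

Finally, the entries coming from $T_m$ are equal to 1, so they expand to identity blocks. On qubits, we thus have $w\leq5N\ell(b+2)+2m=O(N^2)=O(\ln n)$.
\end{proof}

\subsection{Back to the labels $1$ and $1+X$}

The code of $C(T_m)$ alone, over $\F_2$, has $n=2^{r-1}\binom mr$ and $d=\min\big\{\binom mr,2^{r-1}\big\}$. In \cite[\S5.5]{Aud}, $r$ is taken to be the integer $r_m$ nearest to $\alpha_0m-\beta_0\ln m+\gamma_0$, for explicit constants $\alpha_0\in(0,1)$, $\beta_0>0$ and $\gamma_0$. If $\e_m\in[-\frac12,\frac12]$ denotes the rounding error, the proof of \cite[Prop.~A.3]{Aud} shows that
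\[
2^{r_m-1}\Big/\binom m{r_m}=\Big(\frac{2\alpha_0}{1-\alpha_0}\Big)^{\e_m}+o(1).
\]
Audoux asks whether the errors $\e_m$ are dense in $[-\frac12,\frac12]$.

\begin{prop}
The sequence $(\e_m)$ is dense in $[-\frac12,\frac12]$. Hence a subfamily of the torus link codes of \cite{Aud} has $d\sim\sqrt n$.
\end{prop}
\begin{proof}
Density follows from Prop.~\ref{prop:dense}. Along a subsequence where $\e_m$ tends to 0, the ratio above tends to 1.
\end{proof}

\begin{question}
Does $d=O(\sqrt n)$ hold for all diagrams in Audoux's basis?
\end{question}

\appendix
\section{Technical proofs}

\begin{prop}\label{prop:primes}
There is a constant $c>0$ such that every large enough even integer $N$ can be written in $\lfloor cN/\ln N\rfloor$ ways as a sum of four primes, all at least $cN$, with no prime occurring in two of these sums.
\end{prop}
\begin{proof}
Let $R(m)$ be the number of ordered triples of primes with sum $m$. Vinogradov's theorem (\cite[Theorem~8.1]{Nat}) states that
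\[
R(m)\sim\mathfrak S(m)\frac{m^2}{2\ln^3m}
\]
as $m$ tends to infinity through odd integers, where $\mathfrak S(m)$ stays between two positive constants. If $m$ is even, one of the three primes is 2, so $R(m)\leq3m$. Hence there are constants $c_1,c_2>0$ such that, for $N$ large,
\begin{align*}
R(m)&\geq c_1N^2/\ln^3N\quad\textrm{for all odd }m\in[N/2,N],\\
R(m)&\leq c_2N^2/\ln^3N\quad\textrm{for all }m\leq N.
\end{align*}
By the prime number theorem, there are at least $N/(3\ln N)$ odd primes $p\leq N/2$. Summing $R(N-p)$ over them, we find at least $\frac{c_1}3N^3/\ln^4N$ ordered quadruples of primes with sum $N$. A given prime occurs in at most $4c_2N^2/\ln^3N$ such quadruples.

Set $c:=c_1/(100c_2)$, and choose the quadruples one at a time. At each step, we forbid the primes smaller than $cN$ and the primes already used. For $N$ large, there are at most $2cN/\ln N$ of the former and $4cN/\ln N$ of the latter. This excludes at most $24cc_2N^3/\ln^4N$ quadruples. Since $24cc_2<c_1/3$, a choice always remains.
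\end{proof}

\begin{prop}\label{prop:dense}
For all real numbers $\alpha$ and $\beta\neq0$, the sequence $(\alpha m-\beta\ln m)_{m\geq1}$ is dense modulo 1.
\end{prop}
\begin{proof}
Let $\eta>0$. By Dirichlet's approximation theorem, there are an integer $Q\geq1$ and a real $\theta$ such that $|\theta|<\eta$ and $Q\alpha\equiv\theta$ modulo 1. For $m=Qj$, the sequence is congruent to $j\theta-\beta\ln(Qj)$. This real sequence is unbounded, whether or not $\theta=0$, and its steps are eventually smaller than $2\eta$. Modulo 1, it therefore comes within $2\eta$ of every point for arbitrarily large $j$.
\end{proof}

\end{document}
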